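\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\CP{\mathbb{CP}}

\begin{document}

\title{Einstein Constants and Fundamental Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Catanese and LeBrun \cite{cat} discovered that Einstein metrics with
$\lambda>0$ and $\lambda<0$ can live on one and the same closed manifold.
Their examples, like those found later in \cite{rs,lebli}, are simply
connected. Here we determine exactly which fundamental groups are compatible
with this phenomenon: a group occurs {\em if and only if it is finite}.
Each finite group is in fact realized by infinitely many spin manifolds in
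every sufficiently large dimension $4m$, and a single dimension accommodates
all the finite subgroups of $GL(k,\CC)$.
\end{abstract}

\section{Introduction}

A Riemannian metric $g$ whose Ricci tensor satisfies
$$r=\lambda g$$
for a real number $\lambda$ is called an {\em Einstein metric}, with
{\em Einstein constant} $\lambda$. Rescaling $g$ changes the size of $\lambda$,
but not its sign. In dimensions two and three, this sign is dictated by the
topology of the underlying closed connected manifold, and Besse
\cite[p.~19]{bes} raised the possibility that the same might be true in general.
This was disproved by Catanese and LeBrun \cite{cat}; see also Kotschick \cite{kot}.

\begin{thm}[Catanese-LeBrun] \label{first}
In every dimension $4m\geq 8$, some closed simply-connected manifold supports
Einstein metrics with Einstein constants of opposite signs.
\end{thm}

Further examples were found by R\u{a}sdeaconu and \c{S}uvaina \cite{rs}, and
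the subject is surveyed in \cite{leb}. Recently, LeBrun and Li \cite{lebli}
paired complex surfaces of general type with the new toric Einstein
$4$-manifolds of \cite{ozuch,lisun,brla,chst}, and so obtained the following:

\begin{thm}[LeBrun-Li] \label{second}
Every dimension $4m\geq 8$ contains infinitely many manifolds as in
Theorem \ref{first}, and at least one of these is spin.
\end{thm}

All of these manifolds are simply connected. Yet the classical way of telling
the two signs apart is by means of the fundamental group, which is precisely
what separates them in dimensions two and three. Myers' theorem says that
$\pi_1$ is finite when $\lambda>0$. This leaves the question of which finite
groups permit both signs at once. For {\em K\"ahler}-Einstein metrics, such as
those used in \cite{cat,rs}, the answer is that only the trivial group does,
because compact K\"ahler manifolds of positive Ricci curvature are simply
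connected \cite{kob}. Our main result is that, in the Riemannian setting,
Myers' restriction is the only one.

\begin{main} \label{groups}
A group $\Gamma$ is the fundamental group of a closed manifold carrying both a
$\lambda>0$ and a $\lambda<0$ Einstein metric if and only if $\Gamma$ is finite.
If $\Gamma$ is finite and $m$ is sufficiently large, there are moreover
infinitely many homotopy types of such manifolds that are spin and have
dimension $4m$.
\end{main}

For either sign separately, it is classical that every finite group occurs. One
can use quotients of $SU(k)$ when $\lambda>0$, and Serre's quotients of complete
intersections \cite{serre} when $\lambda<0$. The difficulty is to produce a
{\em single} free action that is isometric for metrics of both kinds.

The dimension in Theorem \ref{groups} has to depend on $\Gamma$, since Kapovitch
and Wilking \cite{kw} have shown that the fundamental group of a closed manifold
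of non-negative Ricci curvature can be generated by a number of elements that is
bounded in terms of the dimension. However, the dimension need not grow with the
order of $\Gamma$.

\begin{main} \label{uniform}
For each $k$ there is an integer $m(k)$ such that the second assertion of
Theorem \ref{groups} holds for every finite subgroup $\Gamma\subset GL(k,\CC)$
and every $m\geq m(k)$. One can take $m(1)=2$. Thus every finite cyclic group,
including the trivial group, is realized by infinitely many spin manifolds in
each dimension $4m\geq 8$.
\end{main}

As in \cite{cat,rs,lebli}, we will use Einstein $4$-manifolds of opposite signs
whose products become diffeomorphic. The principal new ingredient is a supply of
spin complex surfaces with ample canonical bundle, signature exactly zero, and
arbitrary finite cyclic fundamental group. These allow us to make the
diffeomorphism equivariant for a free cyclic action, and arbitrary finite groups
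are then reached by coinduction.

\section{Toric Einstein Quotients}

Positive Einstein metrics on all connected sums of copies of $S^2\times S^2$
were constructed independently by Ozuch \cite{ozuch}, Li and Sun \cite{lisun},
Broder and Lafuente \cite{brla}, and Chu and Stern \cite{chst}. We will need the
discrete symmetries of these metrics, and so we quote the result in the form
given in \cite[Theorem 1.1 and \S 1.1]{chst}.

Fix $q\geq 2$, and let $\Sigma$ be a regular $2q$-gon, with sides labeled
alternately by $1$ and $2$. Let $\sigma$ be the rotation of $\Sigma$ through the
angle $\pi/q$. The connected sum
$$N_q=\underbrace{(S^2\times S^2)\#\cdots\#(S^2\times S^2)}_{q-1}$$
is obtained from $\Sigma\times S^1\times S^1$ by collapsing the $i^{\rm th}$
circle over each side with label $i$. Notice that $\chi(N_q)=2q$ and
$\tau(N_q)=0$, where $\chi$ and $\tau$ denote the Euler characteristic and the
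signature.

\begin{thm}[Ozuch, Chu-Stern] \label{toric}
The manifold $N_q$ carries a smooth $\lambda>0$ Einstein metric of the form
$$g=h+u_1^2\,d\theta_1^2+u_2^2\,d\theta_2^2,$$
where $h$ is a $\sigma$-invariant metric on $\Sigma$, and $u_1,u_2$ are
functions on $\Sigma$ that are interchanged by $\sigma$.
\end{thm}

Ozuch \cite{ozuch} has pointed out that such metrics admit free isometric
actions of $\ZZ_q$. We will use an action whose quotient is spin.

\begin{prop} \label{positive}
If $n$ divides $q$, there is a closed spin $4$-manifold $M$ with
$$\pi_1(M)=\ZZ_n,\qquad \chi(M)=2q/n,\qquad \tau(M)=0$$
that admits a $\lambda=+1$ Einstein metric.
\end{prop}
\begin{proof}
Rescale $g$ so that $\lambda=1$, and consider the commuting
orientation-preserving isometries
$$R(p,\theta_1,\theta_2)=(\sigma^2p,\theta_1,\theta_2),\qquad
T_t(p,\theta_1,\theta_2)=(p,\theta_1+t,\theta_2).$$
Then $\rho=R\circ T_{2\pi/q}$ has order $q$. If $0<j<q$, a fixed point of
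$\rho^j$ would have to lie on the torus over the center of $\Sigma$, and
$\rho^j$ acts on this torus by a non-trivial translation. Hence $\rho$ generates
a free action.

Now $N_q$ has a unique spin structure, and every orientation-preserving isometry
has two lifts to the corresponding principal bundle. Since $R$ fixes the central
torus and rotates its normal planes through $2\pi/q$, it has a lift $\hat R$
with $\hat R^q=-1$. The flow $T_t$ lifts to a flow $\hat T_t$. It fixes the
spheres lying over the sides labeled $1$, and rotates their normal planes
through the angle $t$, so $\hat T_{2\pi}=-1$. By uniqueness of the lifted flow,
$\hat R$ commutes with $\hat T_t$. Thus $(\hat R\,\hat T_{2\pi/q})^q=1$, and the
action of $\ZZ_q$ lifts to the spin structure. The quotient of $N_q$ by the
subgroup $\ZZ_n\subset\ZZ_q$ therefore has all the stated properties.
\end{proof}

\section{K\"ahler-Einstein Counterparts}

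We next construct complex surfaces with the same invariants as these quotients.
The idea is to start with a surface of positive signature, and then use up this
signature exactly while creating a free action by means of branched covers.
Free cyclic actions on iterated branched covers were previously applied to
Einstein metrics by \c{S}uvaina \cite{suv}, and a related way of changing the
fundamental group of a surface of positive signature appears in the work of
Troncoso and Urz\'ua \cite{tu}. The initial surfaces are provided by
\cite{mt}; see also \cite{mrt}.

\begin{thm}[Moishezon-Teicher] \label{galois}
Let $a,b\geq 3$ be relatively prime. Embed $\CP_1\times\CP_1$ by
$\mathcal{O}(a,b)$, and let $\varphi:S\to\CP_2$ be the Galois closure of a generic
projection. Then $S$ is smooth and simply connected, $\varphi$ is finite of
degree $(2ab)!$, and, with $H=\varphi^*\mathcal{O}(1)$,
$$K_S=(3ab-a-b-3)H,\qquad \tau(S)=\frac{(2ab)!}{3}\,(ab-3a-3b+5).$$
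\end{thm}

The case $(a,b)=(7,4)$ has signature zero, and is the surface used for the spin
examples in \cite{lebli}. We will keep $b=4$, but take $a$ to be large.

\begin{prop} \label{negative}
Let $n\geq 1$, and let $d\geq 2$ be a multiple of $n$. Then there is a compact
complex surface $X=X_{n,d}$ that is spin, has ample canonical bundle, and satisfies
$$\pi_1(X)=\ZZ_n,\qquad \tau(X)=0,\qquad
\chi(X)=\frac{2d^4}{n}\,(22d^2+2d+11)^2\,(32d^2+24)!\,.$$
\end{prop}
\begin{proof}
Apply Theorem \ref{galois} with $a=4d^2+3$ and $b=4$. This gives a
simply-connected surface $S_0$ with $H^2=(32d^2+24)!$ and
\begin{equation} \label{start}
K_{S_0}=(44d^2+26)H,\qquad \frac{3\tau(S_0)}{H^2}=4(d^2-1).
\end{equation}
We will also write $H$ for the pull-back of $H$ to any finite cover of $S_0$. It
is always ample.

Choose homogeneous polynomials $f_1,\ldots,f_4$ of degree $d$ on $\CP_2$, regard
them as sections of $H^{\otimes d}$, and set
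$$S_i=\{(x,y_1,\ldots,y_i)\in H^{\oplus i}\ |\ x\in S_0,\
y_1^d=f_1(x),\ \ldots,\ y_i^d=f_i(x)\}.$$
Thus $S_i\to S_{i-1}$ is the $d$-fold cyclic cover branched over the divisor
$B_i\subset S_{i-1}$ of $f_i$. By Bertini's theorem, we can choose the $f_i$
successively so that each $B_i$, and hence each $S_i$, is smooth, and so that
the four polynomials have no common zero. Being ample, each $B_i$ is connected.

Suppose that $S_{i-1}$ is simply connected. Since $B_i$ is a smooth curve of
positive self-intersection, a theorem of Nori \cite[Proposition 3.27]{nori} says
that $\pi_1(S_{i-1}-B_i)$ is abelian. This group is normally generated by a
meridian $\mu$ of $B_i$, and is therefore the cyclic group generated by $\mu$.
The complement of the ramification curve in $S_i$ consequently has fundamental
group generated by $\mu^d$. But $\mu^d$ is a meridian of the ramification curve,
and so bounds a disk in $S_i$. By induction, every $S_i$ is simply connected.

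Hirzebruch's formula \cite{hirz} for the signature of a cyclic cover reads
$$\tau(S_i)=d\,\tau(S_{i-1})-\frac{d^2-1}{3d}\,B_i^2 .$$
Here $B_i=dH$, while $H^2$ is multiplied by $d$ on passing from $S_{i-1}$ to
$S_i$. Each step therefore lowers the ratio $3\tau/H^2$ by exactly $d^2-1$. It
now follows from \eqref{start} that $\tau(S_4)=0$.

Let $\zeta=e^{2\pi i/n}$. Because $n$ divides $d$, the formula
$$(x,y_1,y_2,y_3,y_4)\longmapsto (x,\zeta y_1,\zeta y_2,\zeta^{-1}y_3,\zeta^{-1}y_4)$$
defines a holomorphic action of $\ZZ_n$ on $S_4$. This action is free, since the
$y_i$ never vanish simultaneously. Put $X=S_4/\ZZ_n$. Then $\pi_1(X)=\ZZ_n$ and
$\tau(X)=0$.

The ramification divisor of $S_4\to S_0$ is cut out by $(y_1y_2y_3y_4)^{d-1}$.
This is an invariant section of $H^{\otimes 4(d-1)}$, and so descends to $X$,
where it cuts out the ramification divisor of $X\to S_0$. Hence
$$K_X=\left(44d^2+26+4(d-1)\right)H=2\,(22d^2+2d+11)H.$$
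In particular, $K_X$ is ample and $X$ is spin. Finally, the identity
$c_1^2=2\chi+3\tau$ gives $\chi(X)=K_X^2/2$, and the last formula follows because
$H^2=d^4(32d^2+24)!/n$ on $X$.
\end{proof}

To compare $X$ with a toric quotient, we will use the following known
consequence of surgery theory. We include the short proof; cf.\ \cite{kt}.

\begin{lem} \label{surgery}
If two smooth closed oriented $4$-manifolds with finite cyclic fundamental
group are homeomorphic, then they are smoothly $s$-cobordant.
\end{lem}
\begin{proof}
Let $f:X\to M$ be a homeomorphism, and choose orientations so that $f$ has
degree one. Then $f$ is a simple homotopy equivalence \cite{chap}, and its smooth
normal invariant belongs to the kernel of the homomorphism
\begin{equation} \label{normal}
[M,G/O]\longrightarrow [M,G/Top].
\end{equation}
For $B=G/O$ or $G/Top$, the first four homotopy groups of $B$ are
$0,\ZZ_2,0,\ZZ$, and we have a natural exact sequence
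$$H^1(M,\ZZ_2)\to H^4(M,\ZZ)\to [M,B]\to H^2(M,\ZZ_2).$$
The first arrow vanishes, since $H^4(M,\ZZ)\cong\ZZ$. The map $G/O\to G/Top$ is
an isomorphism on $\pi_2$ and multiplication by $2$ on $\pi_4$, so
\eqref{normal} is injective. There is consequently a smooth normal bordism from
$f$ to the identity of $M$. The obstruction to turning this $5$-dimensional
bordism into an $s$-cobordism, by surgery on its interior, lies in
$L^s_5(\ZZ[\ZZ_n])$ \cite{wallbook}. For the trivial orientation character, this
group is zero for every $n$ \cite{wall6,ht}.
\end{proof}

\begin{cor} \label{match}
Each $X=X_{n,d}$ is homeomorphic, and smoothly $s$-cobordant, to a closed
$4$-manifold $M=M_{n,d}$ that admits a $\lambda=+1$ Einstein metric.
\end{cor}
\begin{proof}
Since $\chi(X)$ is even, $q=n\chi(X)/2$ is a multiple of $n$. Let $M$ be the
manifold given by Proposition \ref{positive}. The intersection forms of $X$ and
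$M$ are even and unimodular, with signature zero and rank $\chi(X)-2$, and are
therefore isomorphic. Hambleton and Kreck \cite[Theorem C]{hk} have shown that a
closed oriented $4$-manifold with finite cyclic fundamental group is determined
up to homeomorphism by this group, the intersection form, the $w_2$-type, and
the Kirby-Siebenmann invariant. The last two invariants agree because $X$ and
$M$ are both spin and smooth. Now apply Lemma \ref{surgery}.
\end{proof}

These $4$-manifolds are never diffeomorphic, since Seiberg-Witten theory
\cite{witten} rules out positive scalar curvature on $X$. However, the
distinction disappears after taking products, even equivariantly.

\begin{prop} \label{product}
Let $X$ and $M$ be as in Corollary \ref{match}, with universal covers
$\tilde X$ and $\tilde M$.
\begin{itemize}
\item[{\rm (i)}] If $Z$ is a smooth closed connected manifold of positive
dimension, then $X\times Z$ is diffeomorphic to $M\times Z$.
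\item[{\rm (ii)}] For a suitable identification of the deck groups, there is a
diffeomorphism $\tilde X\times\tilde X\to\tilde M\times\tilde M$ that commutes
with the diagonal actions of $\ZZ_n$.
\end{itemize}
\end{prop}
\begin{proof}
Let $W$ be a smooth $s$-cobordism from $X$ to $M$, and let $E\to W$ be a smooth
bundle whose fiber is closed, connected, and of positive dimension. Then $E$ is
an $h$-cobordism from $E|_X$ to $E|_M$. Its Whitehead torsion is the image of
that of $W$ under the transfer homomorphism of the bundle \cite{and,luck}, and
so vanishes. Since $\dim E\geq 6$, the $s$-cobordism theorem \cite{ker} provides
a diffeomorphism $E\cong E|_X\times[0,1]$ that is the identity on $E|_X$. Taking
$E=W\times Z$ proves (i).

For (ii), identify both deck groups with that of the universal cover
$\tilde W$. Let $P$ be either $\tilde X$ or $\tilde M$, and take
$E=(\tilde W\times P)/\ZZ_n$. The product structure on $E$ lifts to a
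$\ZZ_n$-invariant product structure on $\tilde W\times P$, and so yields an
equivariant diffeomorphism $\tilde X\times P\cong\tilde M\times P$. Using both
choices of $P$, we obtain equivariant diffeomorphisms
$$\tilde X\times\tilde X\ \cong\ \tilde M\times\tilde X\ \cong\
\tilde X\times\tilde M\ \cong\ \tilde M\times\tilde M,$$
where the middle one interchanges the factors.
\end{proof}

\section{Proofs of the Main Theorems}

Both of our main theorems will be deduced from the following quantitative statement.

\begin{thm} \label{precise}
Let $\Gamma$ be a finite group, and let $A\subset\Gamma$ be a normal abelian
subgroup of index $j$ that can be generated by $\ell\geq 1$ elements. If
$$m\geq j\,(2\ell+j-1),$$
then there are closed spin $4m$-manifolds $Y$, with $\pi_1(Y)=\Gamma$ and
arbitrarily large Euler characteristic, that carry both a $\lambda=+1$ Einstein
metric and a $\lambda=-1$ K\"ahler-Einstein metric.
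\end{thm}
\begin{proof}
Let $G$ be a finite group. By an {\em admissible $G$-manifold} we will mean a
finite product $Q$ of surfaces $\tilde X_{n,d}$, equipped with a holomorphic
action of $G$, such that $Q\times Q$ carries a $\lambda=+1$ Einstein metric that
is invariant under the diagonal action. The action is not required to be free,
or even effective. Any such $Q$ is simply connected and spin, and has ample
canonical bundle. By Proposition \ref{product}(ii), the deck transformations
make $\tilde X_{n,d}$ into an admissible $\ZZ_n$-manifold on which the action is
free.

A product of admissible $G$-manifolds is admissible, and an admissible
$G$-manifold becomes an admissible $G'$-manifold via any homomorphism $G'\to G$.
We will also need the standard operation of coinduction. If $C\subset G$ is a
subgroup and $Q$ is a $C$-manifold, let
$$I_C^G(Q)=\{u:G\to Q\ |\ u(c\gamma)=c\cdot u(\gamma)
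\text{ for all } c\in C,\ \gamma\in G\},$$
with $G$ acting by $(\gamma\cdot u)(\delta)=u(\delta\gamma)$. Evaluation at a set
of coset representatives identifies $I_C^G(Q)$ with a product of $[G:C]$ copies
of $Q$. Every element of $G$ then acts by a permutation of the factors, followed
by an element of $C$ on each factor. A $C$-invariant metric or complex structure
on $Q$ thus gives a $G$-invariant product structure on $I_C^G(Q)$. Since
$$I_C^G(Q\times Q)=I_C^G(Q)\times I_C^G(Q)$$
as $G$-manifolds, coinduction preserves admissibility. Moreover, $u\mapsto u(1)$
is a $C$-equivariant map $I_C^G(Q)\to Q$. Hence, if $C$ acts freely on $Q$, it
also acts freely on $I_C^G(Q)$.

Now let $d\geq 2$ be any multiple of $|\Gamma|$. Write
$A=\ZZ_{n_1}\times\cdots\times\ZZ_{n_\ell}$, with trivial factors allowed, and put
$$Q_1=I_A^\Gamma\left(\tilde X_{n_1,d}\times\cdots\times\tilde X_{n_\ell,d}\right).$$
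This is an admissible $\Gamma$-manifold of real dimension $4\ell j$, on which $A$
acts freely. Next, put $G=\Gamma/A$ and
$$Q_2=\prod_C I_C^G\left(\tilde X_{|C|,d}\right),$$
where $C$ ranges over the subgroups of $G$ of prime order; this factor is
omitted if $j=1$. Each such $C$ acts freely on $Q_2$, and so $G$ acts freely as
well. There are at most $j-1$ of these subgroups, and each has index at most
$j/2$, so $\dim Q_2\leq 2j(j-1)$. Regard $Q_2$ as a $\Gamma$-manifold, and set
$Q=Q_1\times Q_2$. Then $Q$ is admissible. The action of $\Gamma$ on $Q$ is free,
because non-trivial elements of $A$ have no fixed points on $Q_1$, while elements
outside $A$ have none on $Q_2$.

The quotient
$$Y_0=(Q\times Q)/\Gamma$$
is therefore a compact complex manifold with ample canonical bundle and
fundamental group $\Gamma$, and it inherits a $\lambda=+1$ Einstein metric. Its
real dimension is $4m_0$, for some integer $m_0$ with
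$2\leq m_0\leq j(2\ell+j-1)$.

To see that $Y_0$ is spin, choose a $\Gamma$-invariant metric on $Q$, and let
$s=\dim Q$. Each $\gamma\in\Gamma$ has two lifts $\pm\hat\gamma$ to the unique
spin structure of $Q$. Since $(-1,-1)$ lies in the kernel of
$Spin(s)\times Spin(s)\to Spin(2s)$, the automorphism of the spin structure of
$Q\times Q$ induced by $(\hat\gamma,\hat\gamma)$ does not depend on which lift is
used. These automorphisms thus form an action of $\Gamma$, and the spin
structure descends to $Y_0$.

Finally, let
$$Y=Y_0\times\underbrace{X_{1,d}\times\cdots\times X_{1,d}}_{m-m_0}.$$
This is a spin $4m$-manifold with fundamental group $\Gamma$. Its canonical
bundle is ample, so it has a $\lambda=-1$ K\"ahler-Einstein metric by the
Aubin-Yau theorem \cite{aubin,yau}. On the other hand, Proposition
\ref{product}(i) lets us replace the factors $X_{1,d}$ by $M_{1,d}$, one at a
time, without changing the diffeomorphism type. This exhibits $Y$ as a product
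of $\lambda=+1$ Einstein manifolds, and the product metric is again Einstein
with $\lambda=+1$. Since
$$\chi(Y)=\frac{\chi(Q)^2}{|\Gamma|}\,\chi(X_{1,d})^{m-m_0},$$
Proposition \ref{negative} shows that $\chi(Y)\to\infty$ as $d\to\infty$.
\end{proof}

Theorem \ref{groups} now follows. Finiteness of $\Gamma$ is necessary by Myers'
theorem. Conversely, for any finite $\Gamma$ we may apply Theorem \ref{precise}
with $A$ trivial, and the Euler characteristic then distinguishes infinitely many
homotopy types.

To obtain Theorem \ref{uniform}, recall Jordan's theorem, which says that every
finite subgroup of $GL(k,\CC)$ has a normal abelian subgroup $A$ whose index is
at most an integer $J$ depending only on $k$. Because $A$ can be diagonalized, it
is generated by $k$ elements. Theorem \ref{precise} therefore allows us to take
$$m(k)=J\,(2k+J-1).$$
When $k=1$ we have $J=1$, and so $m(1)=2$.

\medskip

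The spin condition can also be reversed, at the cost of four more dimensions.
Catanese and LeBrun \cite{cat} found a surface with ample canonical bundle that
is $h$-cobordant to $\CP_2\#8\overline{\CP}_2$, and the latter carries a
$\lambda=+1$ Einstein metric. The proof of Proposition \ref{product}(i) applies
to this pair as well. Hence $Y\times(\CP_2\#8\overline{\CP}_2)$ is a non-spin
manifold with fundamental group $\Gamma$ and Einstein metrics of both signs.

We make no claim that the bound in Theorem \ref{precise} is sharp. For example,
if $\Gamma=\ZZ_{n_1}\times\cdots\times\ZZ_{n_\ell}$ and $\ell\geq 2$, Proposition
\ref{product}(i) shows that $X_{n_1,d}\times\cdots\times X_{n_\ell,d}$ is already
an example of dimension $4\ell$. It would be interesting to know the least
dimension in which a given finite group occurs. Our arguments also leave
untouched the question, discussed in \cite{leb}, of when Ricci-flat metrics can
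coexist with Einstein metrics for which $\lambda\neq 0$.

\end{document}
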